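\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\title{A short proof of energy decay for damped waves\\ on partially rectangular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\real}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\vspace{.3cm}\noindent{{\em Proof:}}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Burq and Hitrik on polynomial energy decay for damped waves on a partially rectangular domain. The proof rests on one explicit multiplier, needs no bound on the resolvent of the generator, and has no logarithmic loss.
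\end{abstract}

\vskip 2mm \noindent {\bf Mathematics Subject Classification:} 35L05, 35B40, 47D06

\section{Introduction and statement of result}

In this note we show that the decay estimates of Burq and Hitrik~\cite{BH} can be obtained directly from the evolution equation, by integration by parts. We first fix the notation and describe the geometry.

Let $\Omega\subset\real^2$ be a bounded connected open set, and let $0\leq a\in L^\infty(\Omega)$, $a\not\equiv 0$. We study the problem
\begin{equation}\label{wave}
\left\{\begin{array}{l}
u_{tt}-\Delta u+2au_t=0\quad\text{in }\real_+\times\Omega,\\
u=0\quad\text{on }\real_+\times\partial\Omega,\\
(u,u_t)|_{t=0}=U=(u_0,u_1)\in\HH=H^1_0(\Omega)\times L^2(\Omega).
\end{array}\right.
\end{equation}
Write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and the scalar product in $L^2$. The energy of $u$ is
$$
E(u,t)=\frac12\left(\norm{\nabla u(t)}^2+\norm{u_t(t)}^2\right)=\frac12\norm{(u(t),u_t(t))}_{\HH}^2 .
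$$
The solutions are given by a contraction semigroup $\U(t)$ on $\HH$, with generator
$$
\A(u_0,u_1)=(u_1,\Delta u_0-2au_1),\qquad D(\A)=\{U\in H^1_0\times H^1_0;\ \Delta u_0\in L^2\}.
$$
For $k>0$, we denote by $D(\A^k)$ the domain of $(1-\A)^k$, with the norm $\norm{(1-\A)^kU}_{\HH}$. (The operator called $\A$ in~\cite{BH} is unitarily equivalent to our $-i\A$.)

For smooth domains and dampings, the energy decays exponentially under the geometric control condition of Bardos, Lebeau, and Rauch~\cite{BLR}, and Lebeau~\cite{Lebeau} showed that it always decays logarithmically when $U\in D(\A)$. Polynomial decay on a square damped in a strip was proved by Liu and Rao~\cite{LR}.

Following~\cite{BH}, we call $\Omega$ partially rectangular if it contains an open rectangle $R$ with two opposite sides in $\partial\Omega$. After a rigid motion and a rescaling, we have
$$
R=(0,1)_x\times(0,b)_y,\qquad [0,1]\times\{0,b\}\subset\partial\Omega .
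$$
The non-rectangular part is $W=\Omega\setminus R$, and $\overline W\subset\overline\Omega$ is its closure. No regularity of $\partial\Omega$ will be needed.

\vskip 2mm\noindent
{\it Example}. Attaching a half-disc to each vertical side of $R$ gives the Bunimovich stadium. If $a$ is supported near the half-discs, the vertical orbits in the middle of $R$ are never damped, and geometric control fails.

\vskip 2mm
The following is Theorem 1.1 of~\cite{BH}, without the factor $(\log t)^{k/2+1}$ which appears there.

\begin{theo}\label{main}
Suppose that $\Omega=R\cup W$ is partially rectangular, and that $0\leq a\in C(\overline\Omega)$, $a\not\equiv0$, is positive on $\overline W$. Then, for all $k>0$ and $U\in D(\A^k)$,
\begin{equation}\label{decay}
E(u,t)^{1/2}\leq \frac{C_k}{t^{k/2}}\norm{U}_{D(\A^k)},\quad t>0 .
\end{equation}
\end{theo}

\noindent
{\it Remark}. The proof in~\cite{BH} uses that $a>0$ on both closed vertical sides of $R$, which is automatic when they lie in $\overline W$, as in the stadium. Section~\ref{s2} treats the same situation and replaces that proof entirely. The statement also allows $W$ to meet only a part of these sides. This case needs a further argument, which we supply in the appendix.

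\medskip
It is known that the logarithm can be removed. The shortest earlier proof of Theorem~\ref{main} that we are aware of is that of Anantharaman and L\'eautaud~\cite{AL}. It starts from the stationary control estimate of Burq and Zworski~\cite{BZ1},~\cite{BZ2}, proved by separating variables and estimating a family of ordinary differential equations uniformly in the frequency. One deduces a bound for the stationary damped operator, converts it to a bound for the resolvent of $\A$ along the imaginary axis, and concludes by the theorem of Borichev and Tomilov~\cite{BT}.

None of these steps occurs in section~\ref{s2}. We multiply the equation for $u_t$ by one explicit expression, and the equation for $u$ by $u$. This shows that the energy is integrable in time, and since it is monotone, (\ref{decay}) follows for $k=1$. The other values of $k$ come from the usual semigroup argument. By changing only a cut-off function, we also obtain the following result in section~\ref{s3}.

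\begin{theo}\label{second}
In the situation of Theorem~{\rm\ref{main}}, suppose that $a\in C^\infty(\overline\Omega)$ and that $a^{-1}(0)=[\delta,1-\delta]\times[0,b]$, $0<\delta<1/2$. Suppose also that in $R$, near each of the lines $x=\delta$ and $x=1-\delta$, $a$ is a monotone function of $x$ alone. Then, for all $k>0$ and $\varepsilon>0$,
$$
E(u,t)^{1/2}\leq \frac{C_{k,\varepsilon}}{t^{k-\varepsilon}}\norm{U}_{D(\A^k)},\quad t\geq1 .
$$
\end{theo}

This contains Theorem 1.2 of~\cite{BH}, where $\partial_x^ma$ is assumed to have a fixed sign near each of the two lines, for some $m>4$, and the exponent is $k/(1+4/m)-\varepsilon$. Indeed, $a$ vanishes to infinite order on these lines, so that Taylor's formula for $\partial_xa$ shows that the sign condition implies monotonicity.

\medskip\noindent
{\it Remark}. The ingredients have the following sources. Our multiplier is a version of order $-1$ of the Rellich--Morawetz multiplier $x\partial_x$, which was applied to quasimodes of the stadium by Burq, Hassell, and Wunsch~\cite{BHW}. See also~\cite{DK}. Up to a constant factor it is $x\partial_x^{-1}+\partial_x^{-1}x$, the time operator of Aharonov and Bohm~\cite{AB}, which was realized as an integral operator on an interval by Galapon~\cite{Galapon}. We have not seen it used for damped waves. The divergence form of the commutator with the cut-off is taken from~\cite{BZ2}, and cut-offs adapted to the size of $a$ are used in~\cite{BH}. Bounding the time integral of the energy by higher order energies is a familiar way to polynomial decay, see~\cite{ACK}. In dimension one, Coron~\cite{Coron} has recently constructed a strict Lyapunov function with a nonlocal term for locally damped waves.

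\section{Proof of Theorem 1.1}\label{s2}

We first treat $k=1$. Taking real and imaginary parts and using density, we may assume that all functions are real and that $U\in D(\A^2)$.

For $w\in L^2(R)$, define functions on $R$ by
$$
Mw(x,y)=\frac14\int_0^1(x+s)\,{\rm sgn}(x-s)\,w(s,y)\,ds,\qquad
Sw(x,y)=\int_0^1{\rm sgn}(x-s)\,w(s,y)\,ds .
$$
The kernel of $M$ is antisymmetric, so $(w,Mw)=0$. Moreover, $M$ commutes with $\partial_y$, and
\begin{equation}\label{deriv}
\partial_xMw=xw+\frac14Sw,\qquad \partial_xSw=2w .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{bounds}
\abs{Mw(x,y)}\leq\frac12\norm{w(\cdot,y)}_{L^2(0,1)},\qquad
\norm{Mw}\leq\frac12\norm{w},\qquad \norm{\partial_xMw}\leq2\norm{w}.
\end{equation}
Let $\chi\in C_0^\infty((0,1))$, $0\leq\chi\leq1$. We regard $\chi(x)$ as a function on $R$, and extend it by zero to $W$.

\begin{prop}\label{identity}
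If $v\in H^1_0(\Omega)$, $\Delta v\in L^2(\Omega)$, and $w=\chi v$, then
\begin{equation}\label{comm}
(\Delta v,\chi Mw)=\norm{w}^2+2(\chi'v,\partial_xMw)+(\chi''v,Mw).
\end{equation}
\end{prop}
\begin{proof}
The map $v\mapsto\chi M(\chi v)$ preserves $C_0^\infty(\Omega)$ and is continuous for the $H^1$ norm. Hence the left hand side equals $-(\nabla v,\nabla(\chi Mw))$, and by density we may take $v\in C^\infty_0(\Omega)$. Then $w\in C_0^\infty(R)$, because the horizontal sides of $R$ lie in $\partial\Omega$. Using $(w_y,Mw_y)=0$ and (\ref{deriv}), we find
$$
(\Delta w,Mw)=-(w_x,xw)-\frac14(w_x,Sw)=\frac12\norm{w}^2+\frac12\norm{w}^2=\norm{w}^2 .
$$
It remains to pair the identity $\chi\Delta v=\Delta w-2\partial_x(\chi'v)+\chi''v$ with $Mw$.
\end{proof}

We apply this to $v=u_t$, which solves (\ref{wave}) with the data $\A U\in D(\A)$. The energy identity $\frac{d}{dt}E(u,t)=-2\norm{a^{1/2}u_t}^2$, used for $u$ and for $v$, shows that both energies are nonincreasing and that
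\begin{equation}\label{diss}
2\int_0^\infty\norm{a^{1/2}v}^2\,dt\leq E(u,0),\qquad
2\int_0^\infty\norm{a^{1/2}v_t}^2\,dt\leq E(v,0).
\end{equation}
Put $w=\chi v$ and $F(t)=(w_t,Mw)$. By (\ref{bounds}),
\begin{equation}\label{Fbound}
\abs{F(t)}\leq\frac12\norm{v}\,\norm{v_t}\leq E(u,0)^{1/2}E(v,0)^{1/2}.
\end{equation}
Since $(w_t,Mw_t)=0$, we have $F'=(\Delta v-2av_t,\chi Mw)$, and (\ref{comm}) becomes
\begin{equation}\label{key}
\norm{w}^2=F'-2(\chi'v,\partial_xMw)-(\chi''v-2a\chi v_t,Mw).
\end{equation}

Next, multiplying (\ref{wave}) by $u$ gives
$$
\frac{d}{dt}\big((u,u_t)+(au,u)\big)=\norm{u_t}^2-\norm{\nabla u}^2=2\norm{v}^2-2E(u,t).
$$
By the Poincar\'e inequality, the quantity being differentiated is at most $CE(u,0)$ in absolute value. Therefore
\begin{equation}\label{equi}
TE(u,T)\leq\int_0^TE(u,t)\,dt\leq\int_0^T\norm{v}^2\,dt+CE(u,0),\quad T>0 .
\end{equation}

So far we have only used that $0\leq a\in L^\infty$. Now let $a$ be continuous, and positive on $\overline W$ and on the closed vertical sides of $R$. By compactness, $a$ has a positive lower bound outside $[\eta,1-\eta]\times(0,b)$, for some $\eta>0$. Fix $\chi$ equal to $1$ on $[\eta,1-\eta]$, so that
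$$
\abs{1-\chi}+\abs{\chi'}+\abs{\chi''}+a\leq Ca^{1/2}\quad\text{in }\Omega .
$$
With $G=\norm{a^{1/2}v}^2+\norm{a^{1/2}v_t}^2$, we get from (\ref{bounds}) and (\ref{key}) that $\norm{w}^2\leq F'+CG^{1/2}\norm{w}$, and thus $\norm{w}^2\leq2F'+CG$. As $\norm{v-w}^2\leq CG$, it follows that
\begin{equation}\label{lyap}
\norm{v}^2\leq4F'+CG .
\end{equation}
Integrating, and using (\ref{diss}) and (\ref{Fbound}), we obtain
\begin{equation}\label{kinetic}
\int_0^\infty\norm{v}^2\,dt\leq C\big(E(u,0)+E(v,0)\big)\leq C\norm{U}^2_{D(\A)} .
\end{equation}
In view of (\ref{equi}), this proves (\ref{decay}) for $k=1$.

\medskip
The passage to general $k$ is standard~\cite{BEPS}. With $L=1-\A$ and $\alpha>0$, it is the following implication between operator norm bounds on $\HH$, valid for all $t>0$:
\begin{equation}\label{powers}
\norm{\U(t)L^{-1}}\leq Ct^{-\alpha}\quad\Longrightarrow\quad \norm{\U(t)L^{-k}}\leq C_kt^{-k\alpha},\quad k>0.
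\end{equation}
For $0<k<1$, apply the moment inequality for fractional powers~\cite[Theorem II.5.34]{EN},
$$
\norm{L^{1-k}V}_{\HH}\leq C\norm{V}_{\HH}^{k}\norm{LV}_{\HH}^{1-k},\quad V\in D(L),
$$
to $V=\U(t)L^{-1}U$. For $k>1$, write $\U(t)L^{-k}=(\U(t/n)L^{-k/n})^n$ with an integer $n\geq k$. This proves (\ref{powers}), and $\alpha=1/2$ gives (\ref{decay}).

\section{Improved decay estimates}\label{s3}

Faster decay follows from (\ref{key}) when $\chi$ is allowed to depend on the length of the time interval.

\begin{prop}\label{criterion}
Let $0\leq a\in L^\infty(\Omega)$, $\beta\geq0$, and $0<\gamma\leq\beta+1$. Assume that for each small $h>0$ there are points $h<x_-<x_+<1-h$ such that, with $C$ independent of $h$,
\begin{equation}\label{hyp}
a\geq \frac{h^\beta}{C}\ \text{ outside }[x_-,x_+]\times(0,b),\qquad
\int_{x_--h}^{x_++h}a(x,y)\,dx\leq Ch^\gamma,\quad 0<y<b .
\end{equation}
Then $E(u,t)^{1/2}\leq C_kt^{-k\alpha}\norm{U}_{D(\A^k)}$ for all $k,t>0$, where $2\alpha=1+\gamma/(\beta+3)$.
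\end{prop}
\begin{proof}
By (\ref{powers}) we may take $k=1$, and we keep the notation of section~\ref{s2}. Choose $\chi$ equal to $1$ on $[x_-,x_+]$ and supported in $[x_--h,x_++h]$, with $\abs{\chi'}\leq Ch^{-1}$ and $\abs{\chi''}\leq Ch^{-2}$. Then
$$
\norm{v-w}+\norm{\chi'v}\leq Ch^{-(\beta+2)/2}\norm{a^{1/2}v}.
$$
Since $\chi''$ is supported in two intervals of length $h$, the Cauchy--Schwarz inequality and (\ref{hyp}) give, for almost every $y$,
$$
\left(\int_0^1\abs{\chi''v-2a\chi v_t}\,dx\right)^2\leq Ch^{-\beta-3}\int_0^1av^2\,dx+Ch^\gamma\int_0^1av_t^2\,dx .
$$
We estimate the last term of (\ref{key}) by means of this and the pointwise bound in (\ref{bounds}). In place of (\ref{lyap}), we obtain
$$
\norm{v}^2\leq4F'+Ch^{-\beta-3}\norm{a^{1/2}v}^2+Ch^\gamma\norm{a^{1/2}v_t}^2 .
$$
Also $\abs{F}\leq h^{-\gamma}E(u,0)+h^\gamma E(v,0)$ by (\ref{Fbound}). Hence (\ref{diss}) and (\ref{equi}) yield
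$$
TE(u,T)\leq C_0\left(h^{-\beta-3}E(u,0)+h^\gamma E(v,0)\right),
$$
with $C_0$ independent of $u$, $h$, and $T$. For $T\geq T_0$, with $T_0$ large, define $h$ by $C_0h^{-\beta-3}=T/8$, and apply this inequality to the solution $u(T+\cdot)$. The result is
$$
E(u,2T)\leq\frac18E(u,T)+CT^{-2\alpha}E(v,0).
$$
As $\alpha\leq1$, the function $g(T)=T^{2\alpha}E(u,T)$ satisfies $g(2T)\leq\frac12g(T)+CE(v,0)$ for $T\geq T_0$. On $(0,2T_0]$ it is at most $CE(u,0)$. By induction over dyadic intervals, $g\leq C(E(u,0)+E(v,0))$ everywhere.
\end{proof}

We can now prove Theorem~\ref{second}. Fix an integer $N\geq1$. Near $x=1-\delta$, the function $a=a(x)$ is nondecreasing. For small $h$, let $x_+$ be the first point to the right of $1-\delta$ where $a=h^N$, so that $x_+\to1-\delta$ as $h\to0$. Since $a$ is smooth, its $N$th difference satisfies
$$
\Big|\sum_{j=0}^N(-1)^j\binom Nj a(x_++h-jh)\Big|\leq C_Nh^N .
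$$
For $j\geq1$ we have $0\leq a(x_++h-jh)\leq h^N$, and therefore $a(x_++h)\leq (C_N+2^N)h^N$. Choose $x_-<\delta$ in the same way. By monotonicity, and since $a$ has a positive lower bound away from its zero set, (\ref{hyp}) holds with $\beta=\gamma=N$. The corresponding exponent $\alpha=(2N+3)/(2N+6)$ tends to $1$ as $N\to\infty$, which gives the theorem.

\medskip\noindent
{\it Remark}. Let $a\in L^\infty$ have a positive lower bound on $W$, vanish on $[\delta,1-\delta]\times(0,b)$, and be comparable to ${\rm dist}(x,[\delta,1-\delta])^\beta$ in the rest of $R$. Then (\ref{hyp}) holds with $x_-=\delta-h$, $x_+=1-\delta+h$, and $\gamma=\beta+1$, so that $\alpha=(\beta+2)/(\beta+3)$. This is the sharp exponent obtained through resolvent estimates by Stahn~\cite{Stahn} on the square, for $\beta=0$, and by Datchev and Kleinhenz~\cite{DK} on the torus.

\appendix
\section{Partly undamped vertical sides}

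Here we prove Theorem~\ref{main} without assuming that $a>0$ on the vertical sides of $R$, a case not covered by the argument of~\cite{BH}. Only (\ref{kinetic}) has to be established. The following lemma is a stationary form of a theorem of Jaffard~\cite{Jaffard}. We include a proof, based on the classical observation that lattice points near a large circle are sparse, see~\cite{Zygmund},~\cite{Connes}.

\begin{lemma}\label{lattice}
Let $\omega\subset R$ be an open disc. There is $C>0$ such that $\norm{z}\leq C\norm{(\Delta+\lambda^2)z}$ for all $\lambda\in\real$ and all complex valued $z\in H^1_0(R)$ with $\Delta z\in L^2(R)$ and $z|_\omega=0$.
\end{lemma}
\begin{proof}
Write the double sine series of $z$ as $\sum_{n\in\Lambda}c_ne^{in\cdot(x,y)}$, where $\Lambda=\pi{\bf Z}\times(\pi/b){\bf Z}$. Let $d=\min(\pi,\pi/b)$, and split $z=p+r$, where $p$ is the sum over
$$
\Lambda_\lambda=\{n\in\Lambda;\ \big||n|^2-\lambda^2\big|\leq d^2/5\}.
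$$
Then $\norm{r}\leq C\norm{(\Delta+\lambda^2)z}$ and $p=-r$ on $\omega$, so it suffices to show that $\norm{p}\leq C\norm{p}_{L^2(\omega)}$. For $\lambda$ in a bounded set this holds because $p$ lies in a fixed finite dimensional space of analytic functions.

Take $0\leq\psi\in C^\infty_0(\omega)$ with $\widehat\psi(0)=\int\psi=1$. Then $\rho=\max_{0\neq n\in\Lambda}|\widehat\psi(n)|<1$, and we fix $N$ so that $\sum_{|n|>N}|\widehat\psi(n)|\leq(1-\rho)/2$. We claim that for large $\abs\lambda$, each point of $\Lambda_\lambda$ has at most one other within distance $N$. Indeed, if $n$, $n+j$, $n+l$ are distinct points of $\Lambda_\lambda$ with $|j|,|l|\leq N$, then
$$
\big|2n\cdot j+|j|^2\big|\leq 2d^2/5,\qquad \big|2n\cdot l+|l|^2\big|\leq 2d^2/5 .
$$
For each of the finitely many linearly independent pairs $j,l$, this bounds $n$, and hence $\lambda$. Otherwise $j=se$ and $l=s'e$, with $|e|=1$ and $|s|,|s'|,|s-s'|\geq d$. Then both $s$ and $s'$ are within $2d/5$ of $-2n\cdot e$, which is impossible.

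The claim and the inequality $2|c_nc_{n'}|\leq|c_n|^2+|c_{n'}|^2$ give
$$
\int\psi|p|^2=\sum_{n,n'\in\Lambda_\lambda}\widehat\psi(n'-n)c_n\overline{c_{n'}}
\geq\left(1-\rho-\frac{1-\rho}2\right)\sum_{n\in\Lambda_\lambda}|c_n|^2=\frac{1-\rho}{2b}\norm{p}^2,
$$
as required.
\end{proof}

Let $u$ and $v$ be as in section~\ref{s2}, and put $K=E(u,0)+E(v,0)$. The damping is positive somewhere in $R$, since either $W$ is empty or, by connectedness, $W$ meets $\partial R$. Take a disc $\omega\subset R$ with $a>0$ on $\overline\omega$. This time let $\chi\in C^\infty(\real^2;[0,1])$ be equal to $1$ near $a^{-1}(0)$ and to $0$ near $\overline W\cup\overline\omega$. Then $w=\chi v$ belongs to $H^1_0(R)$, vanishes on $\omega$, and satisfies
$$
w_{tt}-\Delta w=f:=-2\nabla\chi\cdot\nabla v-(\Delta\chi)v-2a\chi v_t .
$$
With $\varphi=|\nabla\chi|^2$, the functions $1-\chi$, $\Delta\chi$, $\varphi$, $\Delta\varphi$ are bounded in absolute value by $Ca$ in $\Omega$. Integrating the identity
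$$
\int_\Omega\varphi|\nabla v|^2=-\frac{d}{dt}(\varphi v,v_t)+\int_\Omega\Big(\varphi v_t^2-2\varphi avv_t+\frac12(\Delta\varphi)v^2\Big)
$$
in time and using (\ref{diss}), we conclude that $\int_0^\infty(\norm{f}^2+\norm{v-w}^2)\,dt\leq CK$.

For $T>1$, let $\theta\in C_0^\infty((0,T+1);[0,1])$ be equal to $1$ on $[1,T]$, with $\theta'$ and $\theta''$ bounded uniformly in $T$. Apply Lemma~\ref{lattice} to the Fourier transform of $\theta w$ in $t$. By Plancherel's theorem,
$$
\int_1^T\norm{w}^2\,dt\leq C\int_0^{T+1}\norm{\theta f+2\theta'w_t+\theta''w}^2\,dt\leq CK,
$$
since $\norm{w}^2+\norm{w_t}^2\leq2K$ and $\theta'$ vanishes outside two intervals of length one. The interval $[0,1]$ contributes at most $2K$. Letting $T\to\infty$ we obtain (\ref{kinetic}), and Theorem~\ref{main} follows from (\ref{equi}) and (\ref{powers}) as before.

\end{document}
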